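# The Hijazi–Montiel–Zhang inequality on arbitrary complete manifolds with boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Große and Nakad proved the bound $\lambda_1\ge\frac n2\inf H$ for the Dirac operator on a noncompact boundary, assuming bounded geometry and coercivity at infinity. We remove both assumptions and strengthen the bound by a sharp Steklov term. We also allow a negative lower bound on scalar curvature and determine when the bounds are eigenvalues. A local version needs no completeness and controls the essential spectrum. Finally, we show that no better bound in terms of $\inf\mathrm{scal}$ and $\inf H$ alone exists.

## 1. Introduction

Let $(M,g)$ be a connected Riemannian $\mathrm{Spin}^c$ manifold of dimension $m=n+1\ge2$ with nonempty smooth boundary $\Sigma$. The boundary may be noncompact and may have infinitely many components. "Complete" means complete as a metric space.

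Let $\nu$ be the inner unit normal and $H$ the mean curvature, with $H=1$ for the Euclidean unit ball. Let $i\Omega$ be the curvature of the auxiliary line bundle. Put
$$h=\tfrac n2H,\qquad \mathcal R=\tfrac14(\mathrm{scal}+2i\Omega\,\cdot).$$

Let $S$ be the spinor bundle and $A$ the boundary Dirac operator on $S|_\Sigma$. Thus $A=D^\Sigma$ for even $n$ and $A=D^\Sigma\oplus(-D^\Sigma)$ for odd $n$. If $M$ is complete, so is $\Sigma$, and $A$ is essentially self-adjoint on $C_c^\infty$. We then put $\lambda_1=\inf\operatorname{spec}|A|$. Along $\Sigma$ we write $P_\pm=\frac12(1\pm i\nu\cdot)$ and $\psi_\pm=P_\pm(\psi|_\Sigma)$.

### Previous results

For compact spin manifolds with $\mathrm{scal}\ge0$ and $H\geq0$, Hijazi, Montiel and Zhang [HMZ1] proved
$$\lambda_1\ge\tfrac n2\inf H.\tag{1}$$
For compact $M$ there are also a conformal refinement [HMZ2], a version for negative scalar curvature bounds [HMR, BTW], and weighted versions [HM, HMRa].

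For noncompact $M$, the best results I know are the following.

* Große and Nakad [GN, Theorem 1.2] prove (1) for noncompact $\Sigma$ when $\mathcal R\ge0$ and $H\ge0$. They assume that $M$, $\Sigma$ and the line bundle have bounded geometry, and that the Dirac operator of $M$ is coercive at infinity.
* Raulot [R2, Theorem 4] (2026) proves (1) for complete spin manifolds with arbitrary ends and $H>0$, but with **compact** boundary. He also allows a vector field term in the curvature hypothesis.
* Raulot [R1] proves a bound involving the capacity potential for asymptotically flat manifolds with compact boundary.

Bär and Bandara [BBa] treat boundary value problems for noncompact boundaries beyond bounded geometry. Their global trace theory still requires a uniform collar.

### New results

The case $\kappa=0$ of the first theorem removes both extra hypotheses of [GN].

**Theorem 1.** *Let $M$ be complete and $\kappa\ge0$. Assume $4\mathcal R\ge-n(n+1)\kappa^2$ and $H_0:=\inf H\ge\kappa$. Put $\lambda=\frac n2\sqrt{H_0^2-\kappa^2}$.*

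*(i) We have $\lambda_1\ge\lambda$.*

*(ii) Let $\mathcal K_\pm$ be the space of spinors on $M$ with $\nabla_Z\Psi=\mp\frac{i\kappa}2Z\cdot\Psi$ and $\Psi|_\Sigma\in L^2$. Then $\lambda$ is an eigenvalue of $A$ if and only if $H$ is constant and $\mathcal K_++\mathcal K_-\neq0$. In that case*
$$\ker(A^2-\lambda^2)=P_+\mathcal K_+\oplus P_-\mathcal K_-.$$
*If moreover $\kappa=0$, then $\Sigma$ has finite volume. If $\kappa=0<\lambda$, the $\lambda$-eigenspinors are then exactly the restrictions of parallel spinors.*

The last sentence fails for $\lambda=0$, as $T^n\times[0,1]$ shows. So (ii) also corrects that case of [GN, Theorem 1.2].

Under the curvature hypotheses of [GN], the bound itself can be improved. The bottom of the Steklov spectrum is
$$\sigma_0=\inf\Big\{\int_M|du|^2:\ u\in C_c^\infty(M),\ \int_\Sigma u^2=1\Big\}.$$
Here and below, compact supports may meet $\Sigma$.

**Theorem 2.** *Let $n\ge2$ and let $M$ be complete. Assume $\mathcal R\ge\rho\ge0$ for a smooth function $\rho$, and $H\ge0$ outside a compact set. For $u\in C_c^\infty(M)$ put*
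$$Q(u)=\int_M\Big(\frac n{n-1}|du|^2+\rho u^2\Big)+\int_\Sigma hu^2,\qquad \Lambda=\inf\Big\{Q(u):\int_\Sigma u^2=1\Big\}.$$
*If $w>0$ is smooth on $\Sigma$ and $Q(u)\ge\int_\Sigma wu^2$ for all such $u$, then*
$$\int_\Sigma w|\phi|^2\le\int_\Sigma\frac{|A\phi|^2}{w}\qquad\text{for all }\phi\in C_c^\infty(\Sigma,S).\tag{2}$$
*In particular,*
$$\lambda_1\ \ge\ \Lambda\ \ge\ \frac n2\inf H+\frac n{n-1}\,\sigma_0 .\tag{3}$$
*If $\Lambda>0$, it is an eigenvalue of $A$ if and only if there is a smooth $u>0$ such that $u|_\Sigma\in L^2$, $-\frac n{n-1}\partial_\nu u+hu=\Lambda u$ on $\Sigma$, and $u^{4/(n-1)}g$ has a nonzero parallel spinor.*

Noncompact boundaries of bounded geometry have infinite volume. By Theorem 1(ii), the eigenvalue case of equality considered in [GN] therefore never occurs for them. For periodic manifolds we characterize equality without assuming an eigenvalue.

**Corollary 3.** *Let $n\geq2$, and let $M$ be a normal covering of a compact $\mathrm{Spin}^c$ manifold, with pulled-back data and deck group $\Gamma$. Assume $\mathcal R\ge0$ and $H\ge0$. Equality holds in (1) if and only if $H$ is constant, $M$ has a nonzero parallel spinor, and $\Gamma$ is amenable.*

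The next theorem is local. For $\kappa\ge0$ and $0<R<\infty$ put
$$\kappa_R=\kappa\coth(m\kappa R/2).$$
This means $2/(mR)$ if $\kappa=0$. Put $\kappa_\infty=\kappa$.

**Theorem 4.** *Let $K\subset\Sigma$ be compact, $r=\operatorname{dist}(\cdot,K)$, and $0<R\le\infty$. Assume that $\{r\le R'\}$ is compact for all $R'<R$. On $\{r<R\}$ assume $4\mathcal R\ge-n(n+1)\kappa^2$ and $H\ge-\kappa_R$, with $H>-\kappa_R$ on $K$. Then every smooth $\phi$ supported in $K$ satisfies*
$$\frac{n^2}4\int_\Sigma(H-\kappa_R)|\phi|^2\le\int_\Sigma\frac{|A\phi|^2}{H+\kappa_R}.$$

**Corollary 5.** *Let $M$ be complete and $\Sigma$ noncompact. Suppose that the lowest eigenvalue of $4\mathcal R$ has lower limit at least $-n(n+1)\kappa^2$ at infinity, and that $H_\infty:=\liminf_{x\to\infty}H(x)>\kappa$. Then*
$$\inf\operatorname{spec}_{\rm ess}|A|\ge\tfrac n2\sqrt{H_\infty^2-\kappa^2}.$$
*In particular, $A$ has discrete spectrum if $\mathcal R$ is bounded below and $H\to\infty$.*

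Raulot's estimate [R2, Theorem 4] follows from the case $\theta=2$, $\Sigma$ compact, of the next result. His vector field is $2X$.

**Theorem 6.** *Let $M$ be complete, $X$ a smooth vector field, and $\theta>\frac n{n+1}$. Assume*
$$\mathcal R+\operatorname{div}X-\theta|X|^2\ge0,\qquad w:=h+\langle X,\nu\rangle>0.$$
*Then (2) holds, and so $\lambda_1\ge\inf w$. This is false for $\theta=\frac n{n+1}$.*

Theorem 1(i) is optimal for all values of the curvature bounds. In particular, positive scalar curvature gives no gain.

**Proposition 7.** *Let $n\ge2$, $H_0\ge0$ and $s\in\mathbb R$. Define $\kappa\geq0$ by $n(n+1)\kappa^2=\max(-s,0)$. The infimum of $\lambda_1$ over complete spin manifolds with $\mathrm{scal}\ge s$ and $H\ge H_0$ equals $\frac n2\sqrt{\max(H_0^2-\kappa^2,0)}$.*

### Method

We do not solve a Dirac boundary value problem. We construct compactly supported spinors with exact boundary data that solve the Dirac equation approximately. This needs dense range instead of closed range, and density follows from completeness alone.

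Several ingredients are borrowed. The use of $P_\pm$ in the Reilly formula comes from [HMZ2, HM]. The imaginary shift of $D$ is used in [B, R2], and the vector field term in [R2]. Potentials that blow up at finite distance come from band-width estimates such as [CZ].

## 2. Three lemmas

Our conventions are $Z\cdot Z\cdot=-|Z|^2$ and $\Delta=\operatorname{div}\operatorname{grad}$. We use the standard identities [GN, §§2, 5, 7]
$$A=h-\nu\cdot D-\nabla_\nu,\qquad AP_\pm=P_\mp A,\tag{4}$$
$$\int_M\big(|\nabla\psi|^2-|D\psi|^2+\langle\mathcal R\psi,\psi\rangle\big)=\int_\Sigma\big(2\operatorname{Re}\langle A\psi_+,\psi_-\rangle-h|\psi|^2\big).\tag{5}$$
In (5), $\psi\in C_c^\infty(M,S)$, so no assumption at infinity is involved.

Define the real vector field $V_\psi$ by $\langle V_\psi,Z\rangle=\langle iZ\cdot\psi,\psi\rangle$. Then
$$|V_\psi|\le|\psi|^2,\qquad \operatorname{div}V_\psi=2\operatorname{Re}\langle iD\psi,\psi\rangle,\qquad \langle V_\psi,\nu\rangle=|\psi_+|^2-|\psi_-|^2.\tag{6}$$

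We need one fact about Dirac boundary problems, and only on compact manifolds; see [BB, §7] or [GN, Lemma 5.1].

**(E)** On a compact manifold with smooth boundary, the adjoint of $D$ on $\{\psi\in C^\infty:\psi_+=0\}$ is $D$ on $\{\zeta\in H^1:\zeta_-=0\}$.

Replacing Clifford multiplication by its negative preserves all these facts. It fixes $\nabla$, $A$ and $\mathcal R$, and interchanges the $P_\pm$ and the $\mathcal K_\pm$. Also $|A\phi|^2=|A\phi_+|^2+|A\phi_-|^2$ pointwise. Hence **it suffices to prove each weighted inequality for $\phi=\phi_+$.**

### An identity

For a smooth vector field $X$ and a locally Lipschitz real function $a$, define
$$\hat\nabla_Z=\nabla_Z+\langle X,Z\rangle+\tfrac1nZ\cdot X\cdot+\tfrac{ia}nZ\cdot,$$
$$\hat D=\sum_je_j\cdot\hat\nabla_{e_j}=D-\tfrac1nX\cdot-\tfrac mn\,ia,$$
$$\hat{\mathcal R}=\mathcal R+\operatorname{div}X-\tfrac{n-1}n|X|^2+\tfrac mna^2-i\big(\nabla a+\tfrac{2a}nX\big)\cdot .$$
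On $\Sigma$ put $p=h+\langle X,\nu\rangle-a$ and $q=h+\langle X,\nu\rangle+a$.

**Lemma 8.** *For $\psi\in C_c^\infty(M,S)$,*
$$\int_M\big(|\hat\nabla\psi|^2-|\hat D\psi|^2+\langle\hat{\mathcal R}\psi,\psi\rangle\big)=\int_\Sigma\big(2\operatorname{Re}\langle A\psi_+,\psi_-\rangle-p|\psi_+|^2-q|\psi_-|^2\big).\tag{7}$$
*If $\hat\nabla\Psi=0$, then*
$$A\Psi_+=q\Psi_-,\qquad A\Psi_-=p\Psi_+.\tag{8}$$

*Proof.* Put $\xi=\nabla\psi+X^\flat\otimes\psi$, $\alpha=D\psi+X\cdot\psi$ and $\beta=X\cdot\psi+ia\psi$. Then $\hat\nabla_Z\psi=\xi_Z+\frac1nZ\cdot\beta$ and $\hat D\psi=\alpha-\frac mn\beta$. Therefore
$$\begin{aligned}|\hat\nabla\psi|^2-|\hat D\psi|^2&=|\xi|^2-|\alpha|^2+2\operatorname{Re}\langle\alpha,\beta\rangle-\tfrac mn|\beta|^2\\&=|\xi|^2-|D\psi-ia\psi|^2-\tfrac1n|\beta|^2.\end{aligned}$$
By (6), the three squares are
$$\begin{aligned}|\xi|^2&=|\nabla\psi|^2+X(|\psi|^2)+|X|^2|\psi|^2,\\ |D\psi-ia\psi|^2&=|D\psi|^2+a\operatorname{div}V_\psi+a^2|\psi|^2,\\ |\beta|^2&=(|X|^2+a^2)|\psi|^2-2a\langle V_\psi,X\rangle.\end{aligned}$$
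So the integrand on the left of (7) is that of (5) plus $\operatorname{div}(|\psi|^2X-aV_\psi)$. The divergence theorem gives (7).

By (4), $A=h+\langle X,\nu\rangle-ia\,\nu\cdot-\hat\nabla_\nu-\nu\cdot\hat D$. This gives (8). ∎

Suppose that $\psi_+=\phi$, that $q\ge0$ on $\Sigma$, and that $q>0$ on $\operatorname{supp}\phi$. Completing the square in (7) gives
$$\int_M\big(|\hat\nabla\psi|^2-|\hat D\psi|^2+\langle\hat{\mathcal R}\psi,\psi\rangle\big)+\int_\Sigma q\Big|\psi_--\frac{A\phi}q\Big|^2=\int_\Sigma\Big(\frac{|A\phi|^2}q-p|\phi|^2\Big).\tag{9}$$
The quotients are understood to be zero off $\operatorname{supp}\phi$.

### Approximate solutions

**Lemma 9.** *Let $\mu$ be a locally Lipschitz real function. Assume one of the following.*

*(a) $M$ is complete and $\mu\ge0$ is constant.*

*(b) There is a $1$-Lipschitz function $t>0$ on $M$ such that $\mu\ge1/t$ and $\{t\ge\varepsilon\}$ is compact for every $\varepsilon>0$. Here $M$ may be disconnected.*

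*Then for every $\phi=\phi_+\in C_c^\infty(\Sigma,S)$ and $\delta>0$ there is $\psi\in C_c^\infty(M,S)$ with*
$$\psi_+=\phi,\qquad\|(D-i\mu)\psi\|_{L^2(M)}<\delta.$$

*Proof.* Let $\mathcal C=\{\psi\in C_c^\infty(M,S):\psi_+=0\}$. Since $\phi$ has a smooth compactly supported extension, it suffices to show that $(D-i\mu)\mathcal C$ is dense in $L^2$. Let $\zeta\in L^2$ be orthogonal to it.

Let $\chi$ be a real cutoff function supported in a small coordinate ball or half-ball. Choose a compact smooth domain $U$ containing a neighbourhood in $M$ of $\operatorname{supp}\chi$. If $\psi$ is smooth on $U$ and $\psi_+=0$ on $\partial U$, then $\chi\psi\in\mathcal C$. Hence
$$(D\psi,\chi\zeta)=(\psi,\,-i\mu\chi\zeta+\nabla\chi\cdot\zeta).$$
By (E), $\zeta\in H^1_{\rm loc}$ up to the boundary, $D\zeta=-i\mu\zeta$, and $\zeta_-=0$.

Now (6) gives $\operatorname{div}V_\zeta=2\mu|\zeta|^2$ and $\langle V_\zeta,\nu\rangle=|\zeta|^2$. Let $\eta\ge0$ be Lipschitz with compact support. Integrating $\operatorname{div}(\eta V_\zeta)$ yields
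$$\int_\Sigma\eta|\zeta|^2+\int_M(2\mu\eta-|d\eta|)|\zeta|^2\le0.\tag{10}$$

In case (a), take $\eta=\max(0,1-\operatorname{dist}(x_0,\cdot)/j)$ and let $j\to\infty$. Since $\zeta\in L^2$, we get $\zeta|_\Sigma=0$ and $\mu\zeta=0$. This settles the case $\mu>0$.

If $\mu=0$, enlarge $M$ slightly near one boundary point, extend the geometric data smoothly, and extend $\zeta$ by zero. The extension solves $D\zeta=0$ weakly and vanishes on an open set. Unique continuation for Dirac operators gives $\zeta=0$.

In case (b), take $\eta=\max(0,t^{3/2}-\varepsilon^{3/2})$. On $\{t>\varepsilon\}$,
$$2\mu\eta-|d\eta|\ge2t^{1/2}-2\varepsilon^{3/2}/t-\tfrac32t^{1/2}\ge\tfrac12t^{1/2}-2\varepsilon^{1/2}.$$
So (10) gives $\int_{\{t>\varepsilon\}}t^{1/2}|\zeta|^2\le4\varepsilon^{1/2}\|\zeta\|^2$. Letting $\varepsilon\to0$ gives $\zeta=0$. ∎

### Compactness

Fix an exhaustion $U_1\subset U_2\subset\cdots$ of $M$ by compact connected smooth domains. We require that each lies in the interior, relative to $M$, of the next, and that $U_1$ contains a nonempty open subset of $\Sigma$. If $M$ is compact, take $U_k=M$.

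**Lemma 10.** *Let $U=U_k$, and let smooth connections $\hat\nabla^j$ converge uniformly on $U$ to a smooth connection $\hat\nabla$. Let $\psi_j$ be smooth and bounded in $L^2(U\cap\Sigma)$, with $\|\hat\nabla^j\psi_j\|_{L^2(U)}\to0$. Then a subsequence converges, weakly in $H^1(U)$ and strongly in $L^2(U\cap\Sigma)$, to a smooth $\Psi$ with $\hat\nabla\Psi=0$.*

*Proof.* If $\psi_j$ is bounded in $L^2(U)$, it is bounded in $H^1(U)$. The claim then follows from Rellich's theorem and compactness of the trace map.

Otherwise, pass to a subsequence with $\|\psi_j\|_{L^2(U)}\to\infty$ and divide by these norms. The same argument produces a nonzero $\hat\nabla$-parallel section vanishing on an open subset of $\Sigma$. This is impossible, because a nonzero parallel section on a connected manifold has no zeros. ∎

## 3. Proofs of Theorems 4, 1(i), 6 and Corollary 5

**Theorem 4.** Let $R<\infty$ and work on the manifold $\{r<R\}$. Put $t=R-r$, $X=0$ and $a=\frac n2\kappa_t$. As a function of $t$,
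$$-a'=\tfrac mna^2-\tfrac{mn}4\kappa^2\ge0.$$
Hence, almost everywhere,
$$\hat{\mathcal R}\ge\mathcal R+\tfrac mna^2-|da|\ge\mathcal R+\tfrac{mn}4\kappa^2\ge0.$$
Also $a\ge\frac n2\kappa_R$, with equality on $K$. Thus $q=h+a\ge0$ on the boundary. On $K$ we have $p=\frac n2(H-\kappa_R)$ and $q=\frac n2(H+\kappa_R)>0$.

Since $x\coth x\ge1$, we have $\frac mna\ge1/t$. By Lemma 9(b), we can prescribe $\psi_+=\phi$ and make $\|\hat D\psi\|$ arbitrarily small. So the right side of (9) is nonnegative, which is the claim.

The case $R=\infty$ follows by letting $R\to\infty$, since $\kappa_R$ decreases to $\kappa$. ∎

**Theorem 1(i).** If $H_0=0$ there is nothing to prove. Otherwise Theorem 4 with $R=\infty$ gives $\|A\phi\|^2\ge\frac{n^2}4(H_0^2-\kappa^2)\|\phi\|^2$ on the core $C_c^\infty$. ∎

**Corollary 5.** Choose $\kappa'>\kappa$, $R<\infty$ and $H_1$ with $\kappa'_R<H_1<H_\infty$. Outside a compact set $C$ we have $4\mathcal R\ge-n(n+1)\kappa'^2$ and $H\ge H_1$. If $\phi\in C_c^\infty$ is supported at distance greater than $R$ from $C$, Theorem 4 gives
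$$\|A\phi\|^2\ge\tfrac{n^2}4\big(H_1^2-(\kappa'_R)^2\big)\|\phi\|^2.$$

Each point of the essential spectrum has a weakly null Weyl sequence in $C_c^\infty$. By local elliptic estimates and Rellich's theorem, this sequence tends to zero in $L^2_{\rm loc}$. It can therefore be cut off so as to vanish on any given compact set, and the last inequality applies to it. Now let $R\to\infty$, $\kappa'\to\kappa$ and $H_1\to H_\infty$. ∎

**Theorem 6.** Take $a=0$, so that $p=q=w$. Put $b=mn(\theta-\frac nm)>0$. Since $\frac{n-1}n+\frac1{mn}=\frac nm$, the hypothesis says
$$\hat{\mathcal R}\ge\tfrac{1+b}{mn}|X|^2.$$
Cauchy–Schwarz gives $|\hat D\psi|^2\le m|\hat\nabla\psi|^2$. Hence
$$|\hat\nabla\psi|^2-|\hat D\psi|^2\ge-\tfrac nm\big|D\psi-\tfrac1nX\cdot\psi\big|^2\ge-\tfrac{1+b}{mn}|X|^2|\psi|^2-(1+b^{-1})|D\psi|^2.$$
The left side of (9) is therefore at least $-(1+b^{-1})\|D\psi\|^2$. Lemma 9(a) with $\mu=0$ gives (2).

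For the endpoint, take $[0,\infty)\times T^n$ with metric $dt^2+e^{2t}g_{\rm flat}$ and the trivial spin structure. Let $X=\frac m2\partial_t$. Then
$$\mathcal R+\operatorname{div}X-\tfrac nm|X|^2=-\tfrac{mn}4+\tfrac{mn}2-\tfrac{mn}4=0,\qquad w=-\tfrac n2+\tfrac m2=\tfrac12.$$
But $\lambda_1=0$. ∎

## 4. Proof of Theorem 1(ii)

Put $h_0=\frac n2H_0$ and $a_0=\frac n2\kappa$, so that $\lambda^2=h_0^2-a_0^2$. By (4), the space $E=\ker(A^2-\lambda^2)$ is invariant under $P_\pm$. It is nonzero exactly when $\lambda$ is an eigenvalue of $A$.

Suppose that $H$ is constant and $\Psi\in\mathcal K_+$. Apply (8) with $X=0$ and $a=a_0$. The domain of $A$ is its maximal domain, so $\Psi_\pm\in E$. The same holds for $\mathcal K_-$ by symmetry. A nonzero $\Psi$ has nonzero restriction to $\Sigma$. This proves the "if" statement and one inclusion.

Conversely, let $\phi=\phi_+\in E$ have norm one. Choose unit vectors $\phi_j=(\phi_j)_+\in C_c^\infty$ converging to $\phi$ in the graph norm. Choose positive numbers $\varepsilon_j\to0$ with
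$$\|A\phi_j\|^2\le\lambda^2+\varepsilon_j^2.\tag{11}$$
Put $a_j=a_0+\varepsilon_j$ and $q_j=h_0+a_j$. Let $\hat\nabla^j,\hat D^j$ correspond to $X=0$ and $a=a_j$. Then $\hat{\mathcal R}\ge0$.

By Lemma 9(a) there are $\psi_j\in C_c^\infty$ with $(\psi_j)_+=\phi_j$ and $\|\hat D^j\psi_j\|^2\le\varepsilon_j$. Identity (7) gives
$$\begin{aligned}&\|\hat\nabla^j\psi_j\|^2+\int_\Sigma(h-h_0)|\psi_j|^2+q_j\Big\|(\psi_j)_--\frac{A\phi_j}{q_j}\Big\|^2\\&\qquad\le\frac{\lambda^2+\varepsilon_j^2}{q_j}-(h_0-a_j)+\varepsilon_j=\frac{2\varepsilon_ja_j}{q_j}+\varepsilon_j\le3\varepsilon_j.\end{aligned}\tag{12}$$
Since $q_j\ge\lambda+\varepsilon_j$, it follows that $\|(\psi_j)_-\|_{L^2(\Sigma)}\le1+\sqrt3$.

Lemma 10, a diagonal argument and Fatou's lemma give $\Psi\in\mathcal K_+$ with $\Psi_+=\phi$ and $\int_\Sigma(h-h_0)|\Psi|^2=0$. Since $\Psi$ has no zeros, $H$ is constant. The symmetric argument treats $P_-E$. This proves the equivalence and the formula for $E$.

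If $\kappa=0$, then $\Psi$ has constant length, so $\Sigma$ has finite volume. If also $\lambda>0$ and $A\phi=\lambda\phi$, write $\phi_+=\Psi_+$ with $\Psi$ parallel. By (8), $\phi_-=A\phi_+/\lambda=\Psi_-$, so $\phi=\Psi|_\Sigma$. Conversely, by (8), every parallel spinor restricts to a solution of $A\phi=\lambda\phi$. ∎

## 5. Proofs of Theorem 2 and Corollary 3

Write $c=\frac n{n-1}$.

**Step 1: a positive supersolution.** We claim that there is a smooth $u>0$ on $M$ with
$$-c\Delta u+\rho u\ge0\ \text{ on }M,\qquad -c\,\partial_\nu u+hu=wu\ \text{ on }\Sigma.\tag{13}$$
This is the Allegretto–Piepenbrink argument, with a penalty term to avoid corners.

Choose cutoffs $0\le\chi_k\le1$, equal to $1$ on $U_k$ and supported in the relative interior of $U_{k+1}$. Let $e_{k,N}$ be the lowest eigenvalue, with respect to $L^2(U_{k+1})$, of the form
$$f\mapsto\int_{U_{k+1}}\big(c|df|^2+(\rho+N(1-\chi_k))f^2\big)+\int_\Sigma\chi_k(h-w)f^2$$
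on $H^1(U_{k+1})$. A fixed test function supported in the interior of $U_1$ bounds $e_{k,N}$ above, independently of $k$ and $N$.

Fix $k$ and let $N\to\infty$. By the trace inequality, the normalized first eigenfunctions are bounded in $H^1$, and their penalty terms are bounded. Any weak limit is therefore supported in $\{\chi_k=1\}$. On such functions the form equals $Q(f)-\int_\Sigma wf^2\ge0$. By lower semicontinuity, we can choose $N$ with $e_k:=e_{k,N}\ge-1/k$.

Let $u_k>0$ be the corresponding eigenfunction, normalized to equal $1$ at a fixed point of $U_1$. On $U_k$ it satisfies $-c\Delta u_k+\rho u_k=e_ku_k$, and on $U_k\cap\Sigma$ it satisfies the boundary condition in (13). The local Harnack inequality and Schauder estimates hold up to a smooth Robin boundary. They give a subsequence converging locally smoothly to a positive solution of (13).

**Step 2: the inequality.** The metric $u^{4/(n-1)}g$ may be incomplete, so we use $v=u+\varepsilon$ with $\varepsilon>0$. Take $a=0$ and $X=-c\nabla\log v$. Since $\rho\geq0$,
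$$\hat{\mathcal R}=\mathcal R-c\frac{\Delta v}v\ge\frac{-c\Delta u+\rho u+\varepsilon\rho}v\ge0,\qquad p=q=w_\varepsilon:=\frac{wu+\varepsilon h}{u+\varepsilon}.$$
Because $h\ge0$ outside a compact set, $w_\varepsilon>0$ everywhere for small $\varepsilon$. Moreover $w_\varepsilon\to w$ locally uniformly as $\varepsilon\to0$.

We have $\hat D\psi=v^{-1/(n-1)}D(v^{1/(n-1)}\psi)$ and $v\ge\varepsilon$. Apply Lemma 9(a) with $\mu=0$ to the boundary value $v^{1/(n-1)}\phi$. It shows that $\|\hat D\psi\|$ can be made arbitrarily small with $\psi_+=\phi$. Hence (9) gives (2) with $w_\varepsilon$ in place of $w$. Let $\varepsilon\to0$, using that $\phi$ has compact support.

If $\Lambda>0$, the choice $w=\Lambda$ gives $\lambda_1\ge\Lambda$. If $\Lambda\le0$, this is trivial. The second inequality in (3) follows from the definitions.

**Step 3: equality.** Under the usual isometric identification of spinor bundles, the connection of $e^{2f}g$ is
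$$\bar\nabla_Z=\nabla_Z-\tfrac12Z\cdot\nabla f\cdot-\tfrac12Z(f).$$
For $e^{f}=u^{2/(n-1)}$, $X=-c\nabla\log u$ and $a=0$, this gives
$$\hat\nabla\Psi=u\,\bar\nabla(\Psi/u).\tag{14}$$

Suppose $u$ has the properties stated in the theorem, and let $\Psi/u$ be the parallel spinor. Then $\Psi|_\Sigma\in L^2$, and (8) gives $A\Psi=\Lambda\Psi$.

Conversely, let $A\phi=\Lambda\phi$ with $0\ne\phi\in L^2$. Then $A\phi_+=\Lambda\phi_-$ and $\|A\phi_+\|=\Lambda\|\phi_+\|$. Take $u$ from Step 1 with $w=\Lambda$. Approximate $\phi_+$ in the graph norm by $\phi_j=(\phi_j)_+\in C_c^\infty$. Choose $\varepsilon_j\to0$ so fast that
$$\int_\Sigma\big(|A\phi_j|^2/w_{\varepsilon_j}-w_{\varepsilon_j}|\phi_j|^2\big)\to0.$$

Let $\hat\nabla^j,\hat D^j$ be the operators of Step 2 for $\varepsilon=\varepsilon_j$. Choose $\psi_j$ with $(\psi_j)_+=\phi_j$ and $\|\hat D^j\psi_j\|\to0$. By (9), $\|\hat\nabla^j\psi_j\|\to0$ and $\psi_j|_\Sigma\to\phi$ in $L^2_{\rm loc}$.

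Lemma 10 and (14) give $\Psi$ with $\Psi|_\Sigma=\phi$ and $\bar\nabla(\Psi/u)=0$. So $|\phi|$ is a positive constant multiple of $u|_\Sigma$, which therefore lies in $L^2$. ∎

**Proof of Corollary 3.** Suppose that $\lambda_1=h_0:=\inf h$. By (3), $\sigma_0=0$. Cocompactness gives a trace inequality $\int_\Sigma u^2\le C\int_M(u^2+|du|^2)$. Hence the bottom of the Neumann spectrum of $M$ is zero.

Brooks' theorem [Br] says that a normal covering of a closed manifold has bottom of the spectrum zero exactly when its deck group is amenable. Apply it to the double of $M$, whose metric is bi-Lipschitz to a smooth $\Gamma$-invariant one. It follows that $\Gamma$ is amenable.

Next we use a pigeonhole argument, as in [C, §2]. After the sign change of §2 if necessary, there are unit vectors $\phi_j=(\phi_j)_+\in C_c^\infty$ satisfying (11). So there are $\psi_j$ satisfying (12), with $\|\psi_j\|_{L^2(\Sigma)}\ge1$.

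For large $k$, the translates of $U_k$ cover $M$ with multiplicity at most some $N_k$. Hence for each $j$ some translate $U'$ has $\int_{U'\cap\Sigma}|\psi_j|^2>0$ and
$$\int_{U'}|\hat\nabla^j\psi_j|^2+\int_{U'\cap\Sigma}(h-h_0)|\psi_j|^2\le3N_k\varepsilon_j\int_{U'\cap\Sigma}|\psi_j|^2.$$
Translate back, normalize, and apply Lemma 10. We obtain a nonzero parallel spinor on $U_k$, and $h=h_0$ almost everywhere on $U_k\cap\Sigma$. Thus $H$ is constant.

Evaluated at a fixed point, the parallel spinors on the $U_k$ form a decreasing sequence of nonzero finite-dimensional spaces. Its intersection is nonzero, and gives a parallel spinor on $M$.

Conversely, assume the three conditions, and let $\Psi$ be a unit parallel spinor. Choose $0\le\chi\in C_c^\infty(M)$ whose translates sum to $1$. For finite $F\subset\Gamma$ put $u_F=\sum_{\gamma\in F}\chi\circ\gamma^{-1}$. Along a Følner sequence,
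$$\int_\Sigma|du_F|^2=o(|F|),\qquad\int_\Sigma u_F^2\ge|F|\int_\Sigma\chi^2.$$
By (8), $|(A-h_0)(u_F\Psi)|\le|du_F|$. So $h_0\in\operatorname{spec}A$, and equality holds in (1). ∎

## 6. Sharpness

**Theorem 1.** Equality holds for geodesic balls in the space form of curvature $-\kappa^2$. With noncompact boundary, it holds for horoballs and for the cylinders $B^{k+1}\times\mathbb R^{n-k}$.

**Theorem 2.** On the punctured closed unit ball of $\mathbb R^{n+1}$, take the Schwarzschild metric
$$F^{4/(n-1)}g_{\rm eucl},\qquad F=1-\tau+\tau|x|^{1-n},\qquad0<\tau\le\tfrac12.$$
It is complete and scalar-flat. Its boundary is the unit sphere, so $\lambda_1=\frac n2$, and $H=1-2\tau$.

The function $1/F$ is harmonic for this metric, and $-\partial_\nu(1/F)=(n-1)\tau$. Hence
$$\int_M|du|^2\ge\int_M\langle d(u^2F),d(1/F)\rangle=(n-1)\tau\int_\Sigma u^2.$$
So $\frac n2H+\frac n{n-1}\sigma_0\ge\frac n2$, and equality holds throughout (3). The coefficient $\frac n{n-1}$ is therefore optimal. At $\tau=\frac12$, inequality (1) gives nothing, while (3) is exact.

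**Theorem 4.** Take $(0,R]\times T^n$ with the trivial spin structure and metric $dt^2+\sinh^{4/m}(m\kappa t/2)\,g_{\rm flat}$. For $\kappa=0$ use $dt^2+t^{4/m}g_{\rm flat}$. Then $\mathrm{scal}=-n(n+1)\kappa^2$, $H=\kappa_R$ and $\ker A\ne0$. So $\kappa_R$ cannot be decreased.

**Proof of Proposition 7.** The lower bound is Theorem 1. For $s\le0$, geodesic balls give the upper bound; let the radius tend to infinity if $H_0\le\kappa$.

Now let $s>0$. We may assume $H_0>0$, since the case $H_0=0$ follows by letting $H_0\to0$.

Schwarz's P-surface $P$ is an embedded minimal surface of genus $3$ that bounds a domain in a flat torus $T^3$; see [M]. Let $J=\Delta+|II|^2$ be its Jacobi operator. We first show that every $f\in\ker J$ has integral zero.

The Gauss map $P\to S^2$ is a conformal branched double cover. Its deck involution is the hyperelliptic involution. This acts by $-1$ on harmonic one-forms, so it preserves the metric $\sum dx_i^2$ and commutes with $J$. The odd part of $f$ therefore has integral zero.

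The even part of $f$ descends to a bounded solution of $\Delta_{S^2}f+2f=0$ away from the branch values. The singularities are removable, so this solution is a linear function. Thus the even part is the normal component of a constant vector field. Its integral vanishes by the divergence theorem.

By the Fredholm alternative, there is $f_0$ with $-Jf_0=2$. Move $P$ outward by $\tau f_0$, for small $\tau>0$, and multiply the resulting domain by a flat $T^{n-2}$. This gives a flat compact manifold $M_\tau\subset T^{n+1}$ with
$$h=\tau+O(\tau^2).$$
The trivial spin structure of $T^{n+1}$ has a parallel spinor $\Psi$, and $A\Psi=h\Psi$ by (4). Therefore $\lambda_1\le\tau+O(\tau^2)$.

Let $z$ solve $\Delta z=-1$ on $M_\tau$ with zero boundary values. It is bounded in $C^1$ uniformly as $\tau\to0$. Multiply the metric by $(1+\tau^{3/2}z)^{4/(n-1)}$. The boundary metric, and hence $\lambda_1$, is unchanged. For small $\tau$, the new metric has
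$$\mathrm{scal}\ge\tau^{3/2},\qquad h=\tau+O(\tau^{3/2}).$$
Finally, rescale so that $\min H=H_0$. The scalar curvature is then at least a positive constant times $\tau^{-1/2}$, which exceeds $s$ for small $\tau$. At the same time $\lambda_1\le\frac n2H_0\big(1+O(\tau^{1/2})\big)$. ∎

## References

[B] C. Bär, *Upper bound for the total mean curvature of spin fill-ins*, arXiv:2601.06713.

[BB] C. Bär, W. Ballmann, *Boundary value problems for elliptic differential operators of first order*, Surv. Differ. Geom. 17 (2012).

[BBa] C. Bär, L. Bandara, *First-order elliptic boundary value problems on manifolds with noncompact boundary*, arXiv:2401.17784.

[Br] R. Brooks, *The fundamental group and the spectrum of the Laplacian*, Comment. Math. Helv. 56 (1981).

[BTW] S. Brendle, R. Tsiamis, Y. Wang, *On fill-ins with scalar curvature bounded from below and an inequality of Hijazi–Montiel–Roldán*, arXiv:2510.17780.

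[C] T.-K. A. Chow, *Sharp fill-in inequalities and rigidity for spin initial data sets*, arXiv:2611.19617.

[CZ] S. Cecchini, R. Zeidler, *Scalar and mean curvature comparison via the Dirac operator*, Geom. Topol. 28 (2024).

[GN] N. Große, R. Nakad, *Boundary value problems for noncompact boundaries of Spin$^c$ manifolds and spectral estimates*, arXiv:1207.4568.

[HM] O. Hijazi, S. Montiel, *A holographic principle for the existence of parallel spinor fields and an inequality of Shi–Tam type*, arXiv:1502.04859.

[HMR] O. Hijazi, S. Montiel, A. Roldán, *Dirac operators on hypersurfaces of manifolds with negative scalar curvature*, Ann. Global Anal. Geom. 23 (2003).

[HMRa] O. Hijazi, S. Montiel, S. Raulot, *A holographic principle for the existence of imaginary Killing spinors*, arXiv:1502.04091.

[HMZ1] O. Hijazi, S. Montiel, X. Zhang, *Dirac operator on embedded hypersurfaces*, Math. Res. Lett. 8 (2001).

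[HMZ2] O. Hijazi, S. Montiel, X. Zhang, *Conformal lower bounds for the Dirac operator of embedded hypersurfaces*, Asian J. Math. 6 (2002).

[M] W. H. Meeks III, *The theory of triply periodic minimal surfaces*, Indiana Univ. Math. J. 39 (1990).

[R1] S. Raulot, *First boundary Dirac eigenvalue and boundary capacity potential*, arXiv:2206.13286.

[R2] S. Raulot, *Dirac eigenvalues and spacetime mean curvature estimates for DEC spin fill-ins*, arXiv:2609.08720.
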